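\documentclass{article}
\usepackage{amsmath,amssymb}
\title{Highest Roots and the Growth of \\ Representations of Yangians: \\
a Short Proof in the Simply-Laced Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\hyt}{\operatorname{ht}}
\newcommand{\Orb}{{\mathcal O}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wml}{{W_m(\ell)}}
\newcommand{\wmin}{{\omega_{\min}}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kleber's theorem on the growth of the
Kirillov--Reshetikhin modules of a simply-laced Yangian. One lemma on
highest roots replaces the case-by-case search for maximal paths in his
tree. As in the original theorem, the Kirillov--Reshetikhin multiplicity
formula is the hypothesis.
\end{abstract}

\addtocounter{section}{-1}
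\section{Introduction}

Let $\g$ be a simply-laced complex semisimple Lie algebra, with simple
roots $\alpha_k$ and fundamental weights $\omega_k$, $k\in I$, numbered as
in~\cite{Bour}. Normalize the inner product by $(\alpha_k,\alpha_k)=2$.
For a vector $\beta=\sum[\beta]_k\alpha_k$, put $\hyt\beta=\sum[\beta]_k$
and call $\{k:[\beta]_k\neq0\}$ its support. We write
$\beta\preceq\beta'$ when every $[\beta'-\beta]_k$ is a nonnegative
integer, and $V_\lambda$ for the irreducible $\g$-module of highest weight
$\lambda$.

Fix $\ell\in I$ and put $\omega=\omega_\ell$. Let $\wml$ be the
Kirillov--Reshetikhin module of the Yangian $Y(\g)$ with highest weight
$m\omega$. The formula of~\cite{KR} for its restriction to $\g$ is
\begin{equation}
\label{eq_KR}
\wml|_\g\simeq\bigoplus_\nu
V_{m\omega-\sum_k|\nu^{(k)}|\alpha_k}^{\oplus M(\nu)},
\qquad
M(\nu)=\prod_{n\geq1}\prod_{k\in I}
\binom{P^{(k)}_n+\nu^{(k)}_n}{\nu^{(k)}_n}.
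\end{equation}
Here $\nu=(\nu^{(k)})_{k\in I}$ runs over tuples of partitions,
$\nu^{(k)}_n$ counts the parts of $\nu^{(k)}$ equal to $n$, and
\begin{equation}
\label{eq_P}
P^{(k)}_n=\min(n,m)(\omega,\alpha_k)
-\sum_{j\in I}(\alpha_j,\alpha_k)\sum_{h\geq1}\min(n,h)\nu^{(j)}_h .
\end{equation}
A binomial coefficient with $P^{(k)}_n<0$ is read as $0$. Following
Kleber~\cite{Kl}, we assume~(\ref{eq_KR}) throughout. For quantum affine
algebras it has since been proved~\cite{HKOTY,Na,He,DK}.

Kleber arranged the summands of~(\ref{eq_KR}) into a tree, sorted its
paths into finitely many path-types, and attached an integer $g$ to each
type. His main theorem on this tree \cite[Theorem~5]{Kl} says that
$\dim\wml$ grows polynomially in $m$, expresses the degree through a
path-type which maximizes $g$, and gives the maximum for every $\g$ and
$\ell$. His proof treats the number of rows, the number of nodes, their
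dimensions and their multiplicities in turn, and then determines the
maximal path-types case by case.

The total degree, which is $2\hyt\omega$, can now be reached in other
ways. Lee~\cite{Lee} proved that $\dim\wml$ is exactly a polynomial and
found its degree, using the $Q$-system and linear recurrences derived from
known decompositions. Fourier and Littelmann~\cite{FL} identified the
current algebra versions of these modules with Demazure modules, which
makes the degree the dimension of an affine Schubert variety. Both routes
need substantial representation theory, and the total degree by itself
gives neither the maximum of $g$ nor the path-types attaining it. We prove
Kleber's whole statement from Weyl's dimension formula and textbook facts
about roots.

In Section~\ref{sec_structure}, we derive the tree decomposition
\cite[Theorem~1]{Kl}. This is Kleber's change of variables, included so
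that no result of~\cite{Kl} has to be assumed.

In Section~\ref{sec_growth}, we prove the growth theorem. The contribution
of a path-type is a single Riemann sum. Each step of a maximal path-type
is either the highest root of a subdiagram or a simple root, and in both
cases it adds twice its height to the degree. The degree therefore
telescopes to $2\hyt\omega$, and the maximum of $g$ is given by a
subtraction rule. The classification of root systems is not used.

In Section~\ref{sec_table}, we carry out the subtractions to obtain the
numerical values.

Path-types, the criterion for their occurrence, the count of degrees
behind $g$, and the remark that inserting a term increases $g$ are all due
to Kleber. The highest roots that arise belong to Kostant's
cascade~\cite{Jo,Ko}; see~\cite{Pa} for an account. The way we recognize
them is a standard argument, close to Stembridge's analysis of covers
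among dominant weights~\cite{St}. Our contribution is the uniform
description of maximal path-types and its consequences,
Lemmas~\ref{lem_steps}--\ref{lem_rule}.

\section{Structure of the decomposition}
\label{sec_structure}

Given $\nu$, define $\delta_n$ by letting $[\delta_n]_k$ be the number of
parts of $\nu^{(k)}$ of size at least $n$. Transposition of partitions is
a bijection, so the tuples $\nu$ correspond exactly to the sequences
$\delta_1\succeq\cdots\succeq\delta_s\succ0$, $s\geq0$, continued by
zeros. Put
$$
d_n=\delta_1+\cdots+\delta_n,\qquad \mu_n=\min(n,m)\omega-d_n .
$$
Then $[d_n]_k=\sum_h\min(n,h)\nu^{(k)}_h$, and so
$$
P^{(k)}_n=(\mu_n,\alpha_k),\qquad
\nu^{(k)}_n=[\delta_n-\delta_{n+1}]_k,\qquad |\nu^{(k)}|=[d_s]_k .
$$
Thus $M(\nu)\neq0$ exactly when every $\mu_n$ is dominant. It suffices to
check $n\leq s$, since the later $\mu_n$ exceed $\mu_s$ by nonnegative
multiples of $\omega$. Call the sequence a {\em label} for $\wml$ when
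this holds. We have obtained:

\begin{thm}[Kleber]
\label{thm_decomp}
The $\g$-module $\wml$ is a direct sum indexed by the labels. The label
$\delta_1,\ldots,\delta_s$ contributes $V_{m\omega-d_s}$ with the nonzero
multiplicity
$$
\prod_{n\geq1}\prod_{k\in I}
\binom{(\mu_n,\alpha_k)+[\delta_n-\delta_{n+1}]_k}
{[\delta_n-\delta_{n+1}]_k}.
$$
\end{thm}

Deleting the last term of a label leaves a label, so the labels form a
rooted tree. For $m\geq s$ the condition on a sequence of length $s$ does
not involve $m$. The sequences satisfying it form Kleber's stable tree
$T(\ell)$.

\section{Growth and Highest Roots}
\label{sec_growth}

For $J\subseteq I$, let $\Phi_J^+$ be the set of positive roots supported
in $J$, and put $\Phi^+=\Phi_I^+$. A vector $\beta$ is {\em $J$-dominant}
if $(\beta,\alpha_j)\geq0$ for all $j\in J$. The {\em components} of $J$
are its connected components in the Dynkin diagram. We use the following
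standard facts~\cite{Bour,Hu}; for the last, see \cite[\S13,
Exercise~13]{Hu} or \cite[\S1]{St}.
\begin{enumerate}
\item[(F1)] A dominant vector has nonnegative $\alpha$-coordinates. If
$\alpha\in\Phi^+$ and $(\alpha,\alpha_j)<0$, then $\alpha+\alpha_j$ is a
root.
\item[(F2)] If $\beta$ is supported in $J$, then
$\sum_{\alpha\in\Phi_J^+}(\beta,\alpha)=2\hyt\beta$. Weyl's formula reads
$\dim V_\lambda=\prod_{\alpha\in\Phi^+}(1+(\lambda,\alpha)/\hyt\alpha)$.
\item[(F3)] For connected $K$, the highest root $\theta_K$ is the only
$K$-dominant element of $\Phi_K^+$. Its support is $K$, and its inner
product with any other element of $\Phi_K^+$ is $0$ or $1$.
\item[(F4)] Among the dominant weights congruent to $\omega$ modulo the
root lattice there is a least one under $\preceq$, which we call $\wmin$.
It is the only one which is zero or minuscule, meaning that
$(\wmin,\alpha)\in\{0,1\}$ for all $\alpha\in\Phi^+$.
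\end{enumerate}

A {\em path-type} is a chain $\Delta=(\Delta_1\succ\cdots\succ\Delta_t)$
with all $\Delta_i\succ0$, where $t\geq0$. A label has type $\Delta$ if it
is $\Delta_1^{m_1}\ldots\Delta_t^{m_t}$, the term $\Delta_i$ being
repeated $m_i\geq1$ times. Put $\Delta_{t+1}=0$ and
$\beta_i=\omega-\Delta_i$. We will work with the increasing chain
$$
\beta_1\prec\cdots\prec\beta_{t+1}=\omega,
$$
its {\em steps} $\gamma_i=\beta_{i+1}-\beta_i$, and the sets
$$
J_0=I,\qquad J_i=\{k\in J_{i-1}:(\beta_i,\alpha_k)=0\}
\quad(1\leq i\leq t+1).
$$
Call $\Delta$ {\em admissible} if each $\beta_i$ is $J_{i-1}$-dominant.
Equivalently, for each $k$ the first nonzero $(\beta_i,\alpha_k)$, if
there is one, is positive. Its index $i$ is then denoted $f(k)$. There
are finitely many admissible types, because $\beta_1$ is dominant and so
$\hyt\Delta_1\leq\hyt\omega$.

For admissible $\Delta$, Kleber's statistic is
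\begin{equation}
\label{eq_g}
g(\Delta)=t+\sum_k[\Delta_{f(k)}]_k
=\sum_{i=1}^t\Bigl(1+\sum_{k\notin J_i}[\gamma_i]_k\Bigr),
\end{equation}
where the first sum omits those $k$ for which $f(k)$ is undefined. The two
expressions agree because $\Delta_j=\gamma_j+\cdots+\gamma_t$, and
$k\notin J_i$ exactly when $f(k)\leq i$. We also put
$$
N(\Delta)=|\Phi^+|-|\Phi^+_{J_{t+1}}|.
$$

\begin{lemma}
\label{lem_sum}
The type of any label is admissible, and every admissible type $\Delta$
occurs in $T(\ell)$. The summands of $\wml$ of type $\Delta$ have total
dimension asymptotic to $c_\Delta m^{g(\Delta)+N(\Delta)}$ as
$m\to\infty$, with $c_\Delta>0$. The positive roots orthogonal to the
highest weights of all such summands, for all $m$, are those of
$\Phi^+_{J_{t+1}}$.
\end{lemma}

Fix any path-type $\Delta$. For $x=(x_1,\ldots,x_t)\in\R^t$, set
$x_{t+1}=1$ and
$$
y_i(x)=\min(x_1+\cdots+x_i,1)\,\omega-\sum_{j\leq i}x_j\Delta_j
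\qquad(1\leq i\leq t+1).
$$
Let $\Pi$ be the set of $x\in\R_{>0}^t$ for which all $y_i(x)$ are
dominant. (When $t=0$ it is a point, of volume $1$.) It is convex because
each $(y_i,\alpha_k)$ is concave, and bounded because $\hyt y_{t+1}\geq0$
on it.

The sequence $\Delta_1^{m_1}\ldots\Delta_t^{m_t}$ is a label for $\wml$
exactly when $x=(m_1,\ldots,m_t)/m$ lies in $\Pi$. Indeed, $\mu_n$ equals
$0$ at $n=0$, equals $my_i(x)$ at $n=m_1+\cdots+m_i$, and equals the
highest weight $my_{t+1}(x)$ for large $n$. Between these values each
$(\mu_n,\alpha_k)$ is concave in $n$, so nothing else needs checking. By
Theorem~\ref{thm_decomp} and Weyl's formula, the summand with this label
has dimension
\begin{equation}
\label{eq_dim}
\prod_{i=1}^t\prod_{k\in I}\prod_{b=1}^{[\gamma_i]_k}
\Bigl(1+m\frac{(y_i(x),\alpha_k)}{b}\Bigr)
\cdot\prod_{\alpha\in\Phi^+}
\Bigl(1+m\frac{(y_{t+1}(x),\alpha)}{\hyt\alpha}\Bigr).
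\end{equation}

On $\Pi$ we have
$$
0\leq(y_i(x),\alpha_k)\leq\sum_{j\leq i}x_j(\beta_j,\alpha_k).
$$
Taking $k\in J_{i-1}$ shows that $\Delta$ is admissible if $\Pi$ is
nonempty. Taking $k\in J_i$ shows that $(y_i,\alpha_k)$ vanishes on $\Pi$.

Conversely, let $\Delta$ be admissible. If $x_1+\cdots+x_t<1$ and all
$x_j>0$, then $y_i=\sum_{j\leq i}x_j\beta_j$ for $i\leq t$, and $y_{t+1}$
is $\sum_{j\leq t}x_j\beta_j$ plus a positive multiple of $\omega$. At
$x=(\epsilon,\epsilon^2,\ldots,\epsilon^t)$ with $\epsilon>0$ small, the
sum $\sum_{j\leq i}x_j(\beta_j,\alpha_k)$, for $i\leq t$, has the sign of
its first nonzero term. So on a neighborhood $U$ of this point, for every
$i\leq t+1$, the function $(y_i,\alpha_k)$ is positive for $k\notin J_i$
and zero for $k\in J_i$. Hence $U\subseteq\Pi$, and the rational points of
$U$ give labels in $T(\ell)$. The case $i=t+1$ also proves the last
assertion of the lemma.

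In~(\ref{eq_dim}), the factors with $k\in J_i$ or
$\alpha\in\Phi^+_{J_{t+1}}$ are therefore equal to $1$. By~(\ref{eq_g})
there remain $e=g(\Delta)-t+N(\Delta)$ factors $1+mu_a(x)$, where each
$u_a$ is continuous on $\R^t$, nonnegative on $\Pi$ and positive on $U$.
The total dimension, divided by $m^{t+e}$, is
$$
\frac1{m^t}\sum_{x\in\Pi\cap\frac1m\Z^t}\ \prod_{a=1}^e
\Bigl(\frac1m+u_a(x)\Bigr)
\ \longrightarrow\ \int_\Pi u_1\cdots u_e\,dx>0,
$$
by convergence of Riemann sums on a bounded convex set. This proves
Lemma~\ref{lem_sum}.

\medskip

Call an admissible type {\em maximal} if no term can be inserted into it
without losing admissibility. An admissible insertion raises $t$, does not
lower any $\Delta_{f(k)}$, and does not enlarge the last set $J_{t+1}$.
So it raises $g$ and does not lower $N$. Consequently {\em an admissible
type which maximizes either $g$ or $g+N$ is maximal}.

\begin{lemma}
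\label{lem_steps}
In a maximal type, $\beta_1=\wmin$, and each step $\gamma_i$ is either
\begin{enumerate}
\item[(a)] the highest root $\theta_K$ of a component $K$ of $J_i$, or
\item[(b)] a simple root $\alpha_k$, $k\notin J_i$, orthogonal to all
$\alpha_j$ with $j\in J_i$.
\end{enumerate}
\end{lemma}

Inserting a $J_i$-dominant weight into the chain just before
$\beta_{i+1}$ preserves admissibility, since the later sets $J$ can only
shrink. For $i=0$, this and (F4) give $\beta_1=\wmin$. For $i\geq1$, the
weight $\beta_i+\gamma$ is $J_i$-dominant exactly when $\gamma$ is. Thus
$\gamma_i$ is minimal among the $J_i$-dominant $\gamma\succ0$.

Suppose the support of $\gamma_i$ meets $J_i$. Choose
$\alpha\in\Phi^+_{J_i}$ maximal subject to $\alpha\preceq\gamma_i$. If
$(\alpha,\alpha_j)<0$ for some $j\in J_i$, then
$(\gamma_i-\alpha,\alpha_j)>0$, so $\alpha_j$ occurs in
$\gamma_i-\alpha$. The root $\alpha+\alpha_j\preceq\gamma_i$ then
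contradicts the choice of $\alpha$. So $\alpha$ is $J_i$-dominant.
Minimality gives $\gamma_i=\alpha$, and (F3) gives~(a).

Otherwise, every $\alpha_k$ occurring in $\gamma_i$ has
$(\alpha_k,\alpha_j)\leq0$ for all $j\in J_i$. Since
$(\gamma_i,\alpha_j)\geq0$, these inner products all vanish. Any such
$\alpha_k$ is then $J_i$-dominant, and minimality gives~(b).

\begin{lemma}
\label{lem_degree}
Every maximal type satisfies $g(\Delta)+N(\Delta)=2\hyt\omega$.
\end{lemma}

Put $N_i=|\Phi^+|-|\Phi^+_{J_i}|$. Then $N_1$ counts the positive roots
not orthogonal to $\beta_1=\wmin$, so $N_1=2\hyt\beta_1$ by (F4) and (F2).
For $i\geq1$ we have
\begin{equation}
\label{eq_J}
J_{i+1}=\{j\in J_i:(\gamma_i,\alpha_j)=0\}.
\end{equation}
A step of kind~(b) contributes $2$ to the right side of~(\ref{eq_g}), and
has $N_{i+1}=N_i$. A step $\theta_K$ of kind~(a) contributes $1$, and
$N_{i+1}-N_i$ counts the roots of $\Phi_K^+$ not orthogonal to
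$\theta_K$. By (F3) and (F2), their number is
$$
\sum_{\alpha\in\Phi_K^+}(\theta_K,\alpha)-1=2\hyt\theta_K-1 .
$$
Either way the step adds $2\hyt\gamma_i$ to $g+N$. Hence
$$
g(\Delta)+N(\Delta)=2\hyt\beta_1+\sum_{i=1}^t2\hyt\gamma_i=2\hyt\omega,
$$
as claimed. It remains to find $g$ itself.

\begin{lemma}
\label{lem_rule}
Start with $\eta=\omega-\wmin$ and $J=\{k:(\wmin,\alpha_k)=0\}$. As long
as some component $K$ of $J$ meets the support of $\eta$, choose one,
subtract $\theta_K$ from $\eta$, and delete from $J$ the nodes $j$ with
$(\theta_K,\alpha_j)\neq0$. If this ends after $p$ subtractions with
remainder $\eta$, then every maximal type has $g=p+2\hyt\eta$.
\end{lemma}

By a {\em run} from $(J,\eta)$ we mean a sequence of steps of kinds (a)
and~(b) with sum $\eta$, where the sets $J_i$ start at $J$ and
obey~(\ref{eq_J}). Its {\em value} counts $1$ for each step~(a) and $2$
for each step~(b). By Lemma~\ref{lem_steps}, the steps of a maximal type
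form a run of value $g$ from the starting pair. We show, by induction on
the number of subtractions, that the rule applied to any pair $(J,\eta)$
gives the value of every run from that pair.

If the support of $\eta$ misses $J$, all steps are of kind~(b), and the
value is $2\hyt\eta$. Otherwise, let $K$ be the chosen component, and
consider the first step of the run whose support meets $K$. The earlier
steps are of kind~(b) or are highest roots of other components. They leave
$K$ a component, so the step in question is $\theta_K$. They also keep
their kinds if nodes of $K$ are deleted beforehand. Omitting $\theta_K$
therefore leaves a run from the next pair produced by the rule, with value
one less. This completes the induction.

\medskip

We can now assemble Kleber's theorem, with the degree made explicit.

\begin{thm}
\label{thm_growth}
Assume~(\ref{eq_KR}). Let $\Delta$ be any path-type of $T(\ell)$ which
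maximizes $g$. Let $\lambda$ be a weight which is orthogonal to a positive
root exactly when all highest weights of summands of type $\Delta$ are,
and let $\Orb_\lambda$ be its adjoint orbit. Then there is $c>0$ such
that, as $m\to\infty$,
$$
\dim\wml\sim c\,m^D,\qquad
D=\tfrac12\dim\Orb_\lambda+g(\Delta)=2\hyt\omega_\ell .
$$
The maximum $g(\Delta)$ is as follows.
\begin{enumerate}
\item In type $A_n$ it is $0$.
\item In type $D_n$ it is $\lfloor\ell/2\rfloor$ for $\ell\leq n-2$, and
$0$ for $\ell=n-1,n$.
\item In type $E_n$ it is given by the table
$$
\begin{array}{c|cccccccc}
\ell&1&2&3&4&5&6&7&8\\ \hline
E_6&0&1&1&6&1&0\\
E_7&1&1&6&33&12&2&0\\
E_8&2&16&62&150&100&48&6&1
\end{array}
$$
\end{enumerate}
\end{thm}

Summing Lemma~\ref{lem_sum} over the finitely many admissible types gives
$\dim\wml\sim c\,m^D$, where $D$ is the maximum of $g+N$. A type attaining
this maximum is maximal, and so is the given $\Delta$. Applying
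Lemma~\ref{lem_degree} to both gives
$D=2\hyt\omega=g(\Delta)+N(\Delta)$. The dimension of $\Orb_\lambda$ is
the number of roots not orthogonal to $\lambda$, which is $2N(\Delta)$ by
Lemma~\ref{lem_sum}. The listed values come from Lemma~\ref{lem_rule}; the
arithmetic in Section~\ref{sec_table} finishes the proof.

Kleber found by computation that $g=2\hyt\omega-|\Phi^+|$ when every
fundamental weight is ``provided'' along a maximal path, that is, when
$J_t$ is empty. At the end of \cite[\S2]{Kl} he asked for a uniform
reason. It is the case $N=|\Phi^+|$ of Lemma~\ref{lem_degree}.

\section{Computations}
\label{sec_table}

We apply Lemma~\ref{lem_rule}, reading highest roots and fundamental
weights from the plates of~\cite{Bour}. If $\omega$ is minuscule, then
$\eta=0$ from the start and $g=0$.

\subsection{\boldmath $A_n$}

Every fundamental weight is minuscule.

\subsection{\boldmath $D_n$}

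The weights $\omega_{n-1}$ and $\omega_n$ are minuscule. Let
$\ell\leq n-2$ and put $\omega_0=0$. Then $\wmin$ is $\omega_0$ or
$\omega_1$, according to the parity of $\ell$. For $0\leq j\leq n-4$, the
subdiagram $\{j+1,\ldots,n\}$ has highest root $\omega_{j+2}-\omega_j$,
and using it deletes the node $j+2$. These roots, for $j<\ell$ with
$j\equiv\ell\pmod2$, add up to $\omega-\wmin$. The rule subtracts them in
order of increasing $j$ and ends with $\eta=0$. Hence
$g=p=\lfloor\ell/2\rfloor$.

\subsection{\boldmath $E_n$}

Vectors are written in $\alpha$-coordinates, with trailing zeros omitted.
Besides single nodes $k$, whose highest root is $\alpha_k$, we need these
subdiagrams:
$$
\begin{array}{l|l|l}
K&\theta_K&\mbox{nodes deleted}\\ \hline
E_8=\{1,\ldots,8\}&(2,3,4,6,5,4,3,2)&8\\
E_7=\{1,\ldots,7\}&(2,2,3,4,3,2,1)&1\\
D_6=\{2,\ldots,7\}&(0,1,1,2,2,2,1)&6\\
D_4=\{2,3,4,5\}&(0,1,1,2,1)&4\\
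E_6=\{1,\ldots,6\}&(1,2,2,3,2,1)&2\\
A_5=\{1,3,4,5,6\}&(1,0,1,1,1,1)&1,6\\
A_3=\{3,4,5\}&(0,0,1,1,1)&3,5\\
D_5=\{1,\ldots,5\}&(1,1,2,2,1)&3
\end{array}
$$

The weights $\omega_1,\omega_6$ of $E_6$ and $\omega_7$ of $E_7$ are
minuscule, and the symmetry of $E_6$ exchanges $\ell=3$ and $\ell=5$. In
the remaining cases the rule runs as follows, where $\eta$ is the final
remainder and $S$ abbreviates the seven subdiagrams
$E_7,D_6,D_4,2,3,5,7$.
{\small
$$
\begin{array}{cc|c|l|l|c|c|c}
\g&\ell&\wmin&\omega-\wmin&\mbox{subdiagrams}&p&\hyt\eta&g\\ \hline
E_6&2&0&(1,2,2,3,2,1)&E_6&1&0&1\\
&3&\omega_6&(1,1,2,2,1)&D_5&1&0&1\\
&4&0&(2,3,4,6,4,2)&E_6,A_5,A_3,4&4&1&6\\ \hline
E_7&1&0&(2,2,3,4,3,2,1)&E_7&1&0&1\\
&2&\omega_7&(1,2,2,3,2,1)&E_6&1&0&1\\
&3&0&(3,4,6,8,6,4,2)&E_7,D_6,D_4,3&4&1&6\\
&4&0&(4,6,8,12,9,6,3)&S&7&13&33\\
&5&\omega_7&(2,3,4,6,5,3,1)&E_6,A_5,A_3,4&4&4&12\\
&6&0&(2,3,4,6,5,4,2)&E_7,D_6&2&0&2\\ \hline
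E_8&1&0&(4,5,7,10,8,6,4,2)&E_8,E_7&2&0&2\\
&2&0&(5,8,10,15,12,9,6,3)&E_8,S&8&4&16\\
&3&0&(7,10,14,20,16,12,8,4)&E_8,S&8&27&62\\
&4&0&(10,15,20,30,24,18,12,6)&E_8,S&8&71&150\\
&5&0&(8,12,16,24,20,15,10,5)&E_8,S&8&46&100\\
&6&0&(6,9,12,18,15,12,8,4)&E_8,S&8&20&48\\
&7&0&(4,6,8,12,10,8,6,3)&E_8,E_7,D_6,7&4&1&6\\
&8&0&(2,3,4,6,5,4,3,2)&E_8&1&0&1
\end{array}
$$
}

In each row the remainder is $\succeq0$, so each listed subdiagram did
meet the support of $\eta$ when it was used. The rule stops because
$\eta=0$ or $J$ is empty, with two exceptions. For $E_7$ and $\ell=3$ it
stops at $\eta=\alpha_1$, $J=\{2,5,7\}$. For $E_8$ and $\ell=7$ it stops
at $\eta=\alpha_8$, $J=\{2,3,4,5\}$. The last column gives the values
stated in Theorem~\ref{thm_growth}.

\end{document}
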